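# Stable periodic breathing in the Ginzburg–Landau model of magnetic active feedback rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cubic-quintic complex Ginzburg–Landau equation used to model spin-wave feedback rings has asymptotically stable periodic breathers, with linear gain, cubic loss and attractive nonlinearity. The proof treats the full equation, with no mode truncation or spectral filter, and the breathers occur on open sets of coefficients. (1) With a saturating quintic gain, stable breathers close to chains of Akhmediev breathers exist throughout the range with one unstable mode, apart from two powers. (2) Their relocation obeys an exact selection rule. With the mean power $M$ scaled so that this range is $1/4<M<1$, the stable breather moves by half the ring per breath for $M<121/464$ and for $M>4/11$, and breathes in place in between. (3) For $M>1/3$ every breath contains two zeros of the power, each with a $\pi$ phase jump. (4) With quintic loss, stable relocating breathers exist just above the instability threshold.

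## I. Introduction and Motivation

Anderson, Janantha, Alcala, Wu and Carr [1] recorded four kinds of long-lived dynamics in a magnetic active feedback ring. The best documented is periodic breathing, in which a wave fades into the background and reappears half a ring away. They also found self-generated dark waves under attractive nonlinearity. Their case for the cubic-quintic complex Ginzburg–Landau equation (CQCGL) rests on resemblance to finite-time simulations [2]. This leaves open whether the equation has breathing attractors at all, what fixes the shift, and whether it can sustain dark features. Four lines of earlier work bear on these questions.

First, the focusing nonlinear Schrödinger equation (NLS) has the Akhmediev breather and nearby doubly periodic solutions, both shifted and unshifted [3]. A conservative equation has no attractors, so it does not choose among them.

Second, weak dissipation influences the shift. Linear loss favors shifted recurrence and linear gain unshifted recurrence [4,5]. Coppini and Santini extended the asymptotic theory of successive recurrences to the Ginzburg–Landau equation [6].

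Third, just above the modulational threshold the weakly dissipative equation reduces formally to a Lorenz-type system [7]. Section III B uses that scaling, and its averaged equations are of the kind known for the Lorenz system [8].

Fourth, Cruz-Pacheco, Levermore and Luce derived necessary Melnikov conditions for NLS solutions to persist under Ginzburg–Landau perturbation, with sufficiency for traveling waves [9]. Ivey and Lafortune studied the spectral stability of such traveling waves [10]. Our balance conditions are of the type in [9], and squared eigenfunctions are a standard tool.

To our knowledge, neither the existence nor the nonlinear stability of the doubly periodic breathers has been proved under gain and loss. Without a spectral filter, infinitely many radiation modes have Floquet multipliers on the unit circle, and all are only weakly damped. Here we control these modes, prove existence and stability, and determine which shift is stable. We work under the physical constraints stated in [2]: linear gain, cubic loss, either sign of the quintic gain, and gain and loss weak compared with dispersion and nonlinearity.

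Section II builds the conservative breathers and proves a stability criterion. Section III applies it to bright and dark breathing. Section IV gives conclusions and limitations.

## II. Model and Methods

### A. The gain-loss equation

The model of [1,2] has dispersion $D>0$ and cubic nonlinearity $N<0$ on a ring of length $\ell$. Measure $x$ in units of $\ell/2\pi$, $t$ in units of $\ell^2/2\pi^2D$, and $\rho=|u|^2$ in units of $4\pi^2D/|N|\ell^2$. It becomes

$$u_t=iu_{xx}+2i\rho u+\varepsilon\,[g(\rho)-iS\rho^2]u,\qquad g(\rho)=L+C\rho+Q\rho^2, \tag{1}$$

with $x\in\mathbb R/2\pi\mathbb Z$ and the small factor $\varepsilon$ taken out of the last four coefficients. We set $S=0$ until the last step of Lemma 2. Write $f(\rho)=\rho g(\rho)$, let $\langle\cdot\rangle$ be the spatial mean, and let $\omega(v,w)=\langle\operatorname{Im}\bar vw\rangle$. The Sobolev spaces $H^m$ are regarded as real spaces.

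The NLS conserves $M=\langle\rho\rangle$ and $E=\langle|u_x|^2\rangle-\langle(\rho-M)^2\rangle$. Under (1), $\dot M=\varepsilon\gamma_1$ and $\dot E=\varepsilon\gamma_2$, where

$$\gamma_1=2\langle f(\rho)\rangle,\qquad \gamma_2=-2\langle g(\rho)q\rangle,\qquad q=\operatorname{Im}(\bar uu_t)-2M\rho. \tag{2}$$

In $q$, $u_t$ stands for the NLS right-hand side.

A *breather with shift* $\theta\in\{0,\pi\}$ is an even solution with nonstationary power and

$$u(x+\theta,t+T)=e^{i\varphi}u(x,t). \tag{3}$$

It is *stable* if its family of time, space and phase translates is Lyapunov stable and exponentially attracts a neighborhood in $H^3$. Perturbations need not be even.

### B. Breathers of the conservative ring

For $1/4<M<1$ the uniform wave has exactly one unstable wavenumber, with growth rate $\sigma=\sqrt{4M-1}$. Put $c=1/(2\sqrt M)$ and $s=\sigma c$. The Akhmediev breather [3] is

$$u_A=\sqrt M e^{2iMt}\left[\frac{2c^2\cosh\sigma t+2isc\sinh\sigma t}{d}-1\right],\qquad d=\cosh\sigma t-s\cos x. \tag{4}$$

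It has $E=0$, power $M+\partial_x^2\ln d$, and peak power $(1+2s)^2M$.

Consider even solutions of

$$u_{xxx}+6\rho u_x=\Lambda u_x,\qquad \Lambda\in\mathbb R. \tag{5}$$

Let $\phi(u)$ be the principal Dirichlet eigenfunction of $\partial_x^2+6\rho$ on $(0,\pi)$, extended oddly, with coefficient 1 on $\sin x$. Solve $u_x=-\beta\phi(u)$ with $\langle u\rangle=u_0$, for small complex $\beta$. The implicit function theorem gives a locally unique analytic four-dimensional manifold $\Sigma$ of smooth solutions, $u=u_0+\beta\cos x+O(|\beta|^2)$.

The modified Korteweg–de Vries flow commutes with the NLS [11], so the residual of (5) solves the linearized NLS. Hence (5) is preserved in time. By continuity $\Lambda$ remains the principal eigenvalue, so an orbit that starts in $\Sigma$ lies in $\Sigma$ whenever it is near a uniform wave. The solution (4) satisfies (5) with $\Lambda=6M-1$, because $\partial_xu_A\propto d_x/d^2$ and $d_{xxx}=-d_x$.

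Take $u_0>0$ and $\beta=X+iY$. At fixed $M$, the motion on $\Sigma$ modulo phase is a planar Hamiltonian system with linear part $\dot X=Y$, $\dot Y=\sigma^2X$. Its Hamiltonian is even in each of $X$ and $Y$:

$$E=\tfrac12(Y^2-\sigma^2X^2+X^4)+O(\sigma^2X^4+X^2Y^2+Y^4+X^6). \tag{6}$$

The coefficient of $X^4$ follows because (4) has $E=Y=0$ and $X=\sigma+O(\sigma^3)$ at $t=0$.

The breather (4) and its translate by $\pi$ form a figure eight. Nearby orbits follow a loop for a bounded time, return to $\Sigma$, and close up by conservation of $E$. This gives the breathers $U(x,t;M,E)$ of [3], analytic in $(M,E)$. They satisfy (3) with $\theta=0$ for $E<0$ and $\theta=\pi$ for $E>0$. We place $t=0$ between breaths, on an axis of the $(X,Y)$ plane, and use two regimes.

- **Regime A:** $M\in(1/4,1)$ is fixed and $E\to0$.
- **Regime B:** $\sigma\to0$ and $E=\sigma^4e/2$, with $e$ in a compact subset of $(0,\infty)$.

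We always go far enough into a regime first, and choose $\varepsilon$ last. In both regimes $U$ stays bounded in every $C^m$, $U(0)$ approaches a uniform wave, and

$$\eta:=T^{-1}\int_0^T\|\rho-M\|_\infty\,dt\to0 .$$

In regime A, let $\gamma$ be an analytic function of $u$, invariant under phase rotation and translation, with value $\gamma_0(M)$ on the uniform wave. Then

$$\int_0^T\gamma(U)\,dt=\gamma_0T+\int_{-\infty}^{\infty}[\gamma(u_A)-\gamma_0]\,dt+O(|E|T). \tag{7}$$

The remainder has $M$-derivative $O(|E|T)$ and $E$-derivative $O(T)$. Also

$$T=-\sigma^{-1}\ln|E|+O(1),\qquad T_M=O(T),\qquad T_E=-1/(\sigma E)+O(T). \tag{8}$$

To see this, take Morse coordinates with $E=\xi_1\xi_2$ and $\dot\xi_1=\mu\xi_1$, where $\mu=\sigma$ at the origin. Write $\gamma/\mu=h_0+h_1(\xi_1)+h_2(\xi_2)+\xi_1\xi_2h_3$ with $h_1(0)=h_2(0)=0$, and integrate against $d\xi_1/\xi_1$. The rest of the orbit takes bounded time and contributes a smooth function of $(M,E)$.

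### C. Floquet modes

Let $\Phi(t)$ be the NLS flow linearized about $U$, and let $\mathcal Pw=e^{-i\varphi}(\Phi(T)w)(\cdot+\theta)$. Both preserve $\omega$ and parity. Superscripts $\pm$ denote even and odd parts.

**Lemma 1.** In either regime, for fixed $M$ and almost every $E$, the following hold.

(a) For every $m\ge0$, $H^m=\mathcal T\oplus\mathcal R$, and the splitting is $\mathcal P$-invariant and $\omega$-orthogonal. The space $\mathcal R$ has a Riesz decomposition into planes $V_k^\pm$, $k\ge2$. Each plane has a complex coordinate $z$ in which $\mathcal P$ is multiplication by $e^{-i\Theta_k}$. On $\mathcal R$, the map $z\mapsto iz$ differs from multiplication by $i$ by a compact operator.

(b) None of $2\Theta_k$ and $\Theta_k\pm\Theta_l$ ($k\ne l$) lies in $2\pi\mathbb Z$. Moreover $\inf_k k^2\operatorname{dist}(\Theta_k,2\pi\mathbb Z)>0$ and $T_E\neq0$.

(c) $\mathcal T^+=\operatorname{span}(iU,U_t,U_M,U_E)$. The space $\mathcal T^-$ is a plane containing $U_x$.

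(d) For $V=\mathcal T^\pm$ or $V_k^\pm$, the $\omega$-orthogonal projection $\Pi_V(t)$ onto $\Phi(t)V$ is bounded on $L^2$, uniformly in $V$, $t$ and the breather.

*Proof.* The Lax pair $\psi_x=\mathbf A\psi$, $\psi_t=\mathbf B\psi$ has

$$\mathbf A=\begin{pmatrix}-i\lambda&U\\-\bar U&i\lambda\end{pmatrix},\qquad \mathbf B=\begin{pmatrix}i\rho-2i\lambda^2&2\lambda U+iU_x\\-2\lambda\bar U+i\bar U_x&2i\lambda^2-i\rho\end{pmatrix}.$$

For real $\lambda$, let $\mathbf W=\begin{pmatrix}-iF&G\\-\bar G&iF\end{pmatrix}$, where

$$F=\lambda^3+\left(\tfrac\Lambda4-\tfrac\rho2\right)\lambda+\tfrac12\operatorname{Im}\bar UU_x,\qquad G=\lambda^2U+\tfrac i2\lambda U_x+\left(\tfrac\Lambda4-\tfrac\rho2\right)U-\tfrac14U_{xx}.$$

Comparing powers of $\lambda$ and using (5) gives $\mathbf W_x=[\mathbf A,\mathbf W]$ and $\mathbf W_t=[\mathbf B,\mathbf W]$. Thus $R=(F^2+|G|^2)^{1/2}$ is constant, and the Lax pair has a solution with $\mathbf W\psi=-iR\psi$ and $|\psi|=1$.

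On the uniform wave, $\mathbf W=(\lambda^2+\sigma^2/4)\mathbf A$. Hence $F>0$ at $t=0$ for $\lambda\ge\frac12\sqrt{1-M}$. There

$$\frac{\psi_2}{\psi_1}=\frac{-i\bar G}{R+F},\qquad \psi(x+2\pi)=e^{-2\pi ip}\psi(x),\qquad p=\lambda+\left\langle\frac{\operatorname{Re}U\bar G}{R+F}\right\rangle . \tag{9}$$

The function $p(\lambda)$ is uniformly $C^1$-close to $\sqrt{\lambda^2+M}$. So for each $k\ge2$ there is a unique $\lambda_k$ with $p=k/2$. At $\lambda_k$ the squared eigenfunctions

$$w_{k,z}=z\psi_1^2-\bar z\bar\psi_2^2,\qquad z\in\mathbb C,$$

are periodic in $x$ and solve the linearized NLS [11]. Let $V_k^\pm$ consist of the functions $w_{k,z}(x)\pm w_{k,z}(-x)$ at $t=0$.

By (3), after the phase rotation and shift, $\psi(T)$ is an eigenvector of the same $\mathbf W$ as $\psi(0)$ and solves the same equation in $x$. The two differ by a constant phase, which defines $\Theta_k$.

For large $k$, (9) holds at all times. It gives $\lambda_k=k/2+O(1/k)$ and

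$$\psi_1^2=c_k(t)e^{-ikx}[1+O(k^{-1})],\qquad \psi_2^2=e^{-ikx}O(k^{-2}),\qquad |c_k|=1, \tag{10}$$

with errors uniform in every $C^m$. On the uniform wave, $\omega$ takes the value $2\sqrt{k^2-4M}/k$ on the basis $z=1,i$ of $V_k^\pm$. By (10) and continuity, this value remains bounded below for our breathers, uniformly in $k$.

We next prove (b). The angles $\Theta_k$ are analytic in $E$. Near the uniform wave, the Lax equation gives a rotation rate of $k\sqrt{k^2-4M}$, up to an error controlled by the distance from that wave and by $|E|$. The rest of the orbit contributes a phase that converges modulo $2\pi$ as $E\to0$, and is therefore bounded. Thus $\Theta_k/T\to k\sqrt{k^2-4M}$ as $E\to0$ at fixed $M$. In regime B this limit is taken through orbits of size $O(\sigma)$, for which the construction remains valid.

It follows that $T$ and all the combinations in (b) are nonconstant. The exact resonances and the zeros of $T_E$ therefore exclude only countably many $E$.

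On a compact interval where $T_E\ne0$, (9) and the equation for $\psi_t$ give $\partial_E\Theta_k=k^2T_E+O(1)$. The set where $\operatorname{dist}(\Theta_k,2\pi\mathbb Z)<k^{-2}$ thus has measure $O(k^{-2})$. The Borel–Cantelli lemma completes (b).

Since $\mathcal P$ preserves $\omega$, (b) makes distinct planes $\omega$-orthogonal. By (10), the map sending the Fourier modes $\cos kx$ and $\sin kx$, $k\ge2$, to the corresponding vectors in $V_k^\pm$ is the inclusion plus a Hilbert–Schmidt operator, after normalization. It is injective by $\omega$-orthogonality. Its range $\mathcal R$ is therefore closed, with real codimension four in the even space and two in the odd space. Let $\mathcal T$ be its $\omega$-complement. This proves (a), whose last assertion also follows from (10).

The projection onto $\Phi(t)\mathcal R$ is the sum of the rank-two $\omega$-projections onto the planes. Their denominators are conserved and bounded below. Bessel's inequality, (10) and $|\psi|=1$ now give (d).

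Finally, $\mathcal P$ fixes $iU$, $U_t$ and $U_x$. Differentiating (3) with respect to $I=M$ or $E$ gives

$$(\mathcal P-1)U_I=-T_IU_t+\varphi_I\,iU. \tag{11}$$

Generalized eigenvectors for the eigenvalue 1 are $\omega$-orthogonal to $\mathcal R$. Counting dimensions gives (c). ∎

### D. A criterion for existence and stability

Define the balance integrals

$$\Gamma(g)=\int_0^T(\gamma_1,\gamma_2)(U)\,dt,\qquad \Gamma'=\partial\Gamma/\partial(M,E)\ \text{ at fixed } g .$$

**Lemma 2.** Let $U$ satisfy Lemma 1, and let $g$ be a quadratic polynomial with $\Gamma(g)=0$. Assume:

(i) $b\mapsto\Gamma(b)$ is invertible on polynomials $b$ of degree at most one;

(ii) as one goes into the regime, $g$ stays bounded and $f'(M)$ stays below a negative constant.

Then for all small $\varepsilon>0$ there is $g_\varepsilon=g+O(\varepsilon)$ for which (1) has a breather $U+O(\varepsilon)$, with the same $T$ and $\theta$.

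If $\det\Gamma'<0$, this breather is linearly unstable. If $\det\Gamma'>0$, it is stable, and a nearby stable breather with the same shift exists for all $(L,C,Q,S)$ in an open neighborhood.

*Proof.* Let $\Psi$ be the time-$T$ map of (1), followed by the shift $\theta$ and the factor $e^{-i\varphi_\varepsilon}$. At fixed $T$ it is smooth on $H^m$, $m\ge1$, in the data and the coefficients.

**Step 1: the first-order operator.** Suppose that $u_\varepsilon=U(0)+\varepsilon u_1+O(\varepsilon^2)$ with $u_1$ smooth and even. Suppose also that $\varphi_\varepsilon=\varphi+\varepsilon\varphi_1+O(\varepsilon^2)$ and $g_\varepsilon=g+O(\varepsilon)$. Duhamel's formula gives

$$D\Psi(u_\varepsilon)=\mathcal P[1+\varepsilon\mathcal B+O(\varepsilon^2)],\qquad \mathcal B=-\varphi_1\mathcal P^{-1}i\mathcal P+\int_0^T\Phi^{-1}\mathcal V\Phi\,dt .$$

Here $\mathcal Vw=(f'(\rho)+iv_1)w+v_2\bar w$, with $v_1$ real and $v_1,v_2$ smooth and even.

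Every term except $f'(\rho)$ is infinitesimally symplectic, so its compression to a symplectic subspace has zero trace. Lemma 1(d) therefore gives, for each $V$ listed there,

$$\operatorname{tr}(\Pi_V\mathcal B|_V)=\int_0^T\operatorname{tr}[\Pi_V(t)f'(\rho)]\,dt=T\dim V\,[f'(M)+O(\eta)]. \tag{12}$$

By (ii), these traces are negative, uniformly in $V$.

Also, $\mathcal B$ is a complex scalar plus a compact operator. Indeed, conjugate a smooth multiplication operator by $e^{it\partial_x^2}$ and integrate in $t$. Integration by parts bounds its Fourier matrix entries, for $k\ne\pm l$, by $O((1+|k-l|)^{-j}(|k|+|l|)^{-1})$ for every $j$. The entries with $k=-l$ decay rapidly. The off-diagonal part is thus Hilbert–Schmidt.

The antilinear term has frequencies $k^2+l^2$ and is Hilbert–Schmidt in the same way. Applied to Duhamel's equation for $\Phi$, with one integration by parts, these bounds show that $e^{-it\partial_x^2-4iMt}\Phi(t)-1$ is compact and norm continuous in $t$. The claim follows.

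**Step 2: averaging over many breaths.** Fix a parity. Let $\mathcal O$ be the identity on a finite-dimensional space $\mathcal N$, and equal to $\mathcal P$ on $\mathcal R$. Choose an equivalent norm in which $\mathcal N$ and the planes are orthogonal and $\mathcal O$ is an isometry. Let $\hat{\mathcal B}$ be a bounded operator on $\mathcal N\oplus\mathcal R$ whose $\mathcal R$-block is that of $\mathcal B$. Then

$$[\mathcal O(1+\varepsilon\hat{\mathcal B}+O(\varepsilon^2))]^n=\mathcal O^n[1+n\varepsilon\mathcal B_n+O_n(\varepsilon^2)],\qquad \mathcal B_n=\frac1n\sum_{j=0}^{n-1}\mathcal O^{-j}\hat{\mathcal B}\mathcal O^j .$$

By Step 1 and Lemma 1(a), $\hat{\mathcal B}$ is a compact operator plus one that commutes with $\mathcal O$. Approximate the compact part by a finite block matrix. By Lemma 1(b), its off-diagonal blocks average to zero. So $\mathcal B_n$ converges *in norm* to a block-diagonal operator.

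On $V_k^\pm$ the limit is multiplication of $z$ by a complex number whose real part is half the trace (12). On $\mathcal N$ the limit is the $\mathcal N$-block of $\hat{\mathcal B}$.

Suppose the eigenvalues of that block have negative real parts, and choose a Lyapunov norm on $\mathcal N$. For a fixed large $n$ and small $\varepsilon$, the $n$th power above then has norm at most $1-c_0\varepsilon$, with $c_0>0$. In particular, taking $\mathcal N=\{0\}$ gives

$$\|(\Pi_{\mathcal R}D\Psi|_{\mathcal R}-1)^{-1}\|=O(1/\varepsilon). \tag{13}$$

If instead the block has one positive and one negative eigenvalue, the $n$th power preserves and expands a cone about the unstable direction.

**Step 3: existence.** Work in the even space. Write the total gain as $\varepsilon Q\rho^2+b(\rho)$, with $\deg b\le1$. We solve $\Psi(u)=u$ for $b$, the phase, and $\delta u=u-U(0)\in\mathbb RU_E\oplus\mathcal R^+$. At $\varepsilon=0$ the linearized equation has the operator

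$$\mathcal L(\delta u,\delta\varphi,b)=(\mathcal P-1)\delta u-\delta\varphi\,iU+\mathcal Db,$$

where $\mathcal Db$ is the response to the gain $b$ and satisfies $(dM,dE)\mathcal Db=\Gamma(b)$.

This operator is bijective on smooth functions. The functionals $dM$ and $dE$ determine $b$, by (i). The $\mathcal R$-component is then determined with a loss of two derivatives, by Lemma 1(b). What remains lies in $\operatorname{span}(iU,U_t)$ and is solved by (11), since $T_E\ne0$.

There is consequently a formal power series solution in $\varepsilon$ with smooth coefficients. Its first-order gain is $g$, because $\Gamma(g)=0$. Truncate the series so that the residual is $O(\varepsilon^3)$ in $H^7$.

Change unknowns by adding $-(\mathcal P-1)^{-1}\Pi_{\mathcal R}\mathcal Db$ to $\delta u$. Then $\mathcal L$ maps the four finite-dimensional unknowns onto $\mathcal T^+$ by an invertible matrix $\mathcal L_0$. At the approximate solution the Jacobian is

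$$\begin{pmatrix}\mathcal L_0+O(\varepsilon)&O(\varepsilon)\\O(\varepsilon)&\Pi_{\mathcal R}D\Psi|_{\mathcal R}-1\end{pmatrix}.$$

By (13), its Schur complement is $\mathcal L_0+O(\varepsilon)$, and its inverse is $O(1/\varepsilon)$. Second derivatives are bounded, so the Newton map with this fixed Jacobian contracts a ball of radius $O(\varepsilon^2)$. This gives an exact fixed point $u_\varepsilon\in H^7$ of the form assumed in Step 1.

**Step 4: the spectrum.** The operator $D\Psi$ fixes $\mathcal K_\varepsilon=\operatorname{span}(iu_\varepsilon,\partial_tu_\varepsilon,\partial_xu_\varepsilon)$ pointwise. Represent $H^3/\mathcal K_\varepsilon$ as $\mathcal N\oplus\mathcal R$. Here $\mathcal N^+=\operatorname{span}(U_M,U_E)$, and $\mathcal N^-$ is a complement of $U_x$ in $\mathcal T^-$. The quotient operator has the form in Step 2. On $\mathcal N^-$ this uses the fact that $\mathcal P$ preserves area on $\mathcal T^-$.

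The trace of the $\mathcal N^\pm$-block equals (12) with $V=\mathcal T^\pm$. To see this, conjugate by an operator $1+\varepsilon\mathcal S+O(\varepsilon^2)$ that takes $\mathcal K_0$ to $\mathcal K_\varepsilon$ and fixes $\mathcal N\oplus\mathcal R$. This changes $\mathcal B$ by $\mathcal S-\mathcal P^{-1}\mathcal S\mathcal P$, which has zero trace on $\mathcal T^\pm$. Now expand the determinant of the $\mathcal T^\pm$-block to first order. In particular, the one-dimensional odd block is negative.

To find the even block, let $(I_1,I_2)=(M,E)$ and differentiate the exact identity $I_j(\Psi u)-I_j(u)=\varepsilon\int_0^T\gamma_j\,dt$ in the direction $U_I$. This gives

$$dI_j(u_\varepsilon)(D\Psi-1)U_I=\varepsilon[\partial_I\Gamma_j-T_I\gamma_j(U(0))]+O(\varepsilon^2).$$

By (11), the $\mathcal K_\varepsilon$-component of $(D\Psi-1)U_I$ contributes $-\varepsilon T_I\gamma_j(U(0))+O(\varepsilon^2)$ to the left side. The $\mathcal R$-component contributes $O(\varepsilon^2)$. Hence the even block is $\Gamma'$.

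Its trace is negative, so its determinant decides stability. Step 2 gives instability if $\det\Gamma'<0$. If $\det\Gamma'>0$, it shows that the quotient operator has spectral radius less than one.

**Step 5: nonlinear stability and openness.** In the latter case, the translates of the breather form a compact $C^2$ invariant three-torus in $H^3$. The flow on it is linear, and the normal directions contract exponentially.

We use the theorem of Bates, Lu and Zeng [12]. A compact $C^2$ normally hyperbolic invariant manifold of a $C^1$ semiflow on a Banach space persists, and is locally unique, under $C^1$-small perturbations of the finite-time maps. If it has no unstable directions, it and its continuation are exponentially attracting.

This gives stability, and an attracting torus for all nearby $(L,C,Q,S)$. By uniqueness the new torus is invariant under the symmetries. Apply the same theorem in the even space and factor out the phase. The result is an invariant circle with no rest point. For $\theta=\pi$, translation by $\pi$ acts freely on this circle and commutes with the flow, so it equals advance by half a period. Thus (3) persists with the same shift. ∎

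## III. Periodic Breathers

### A. Selection of the shift

We first treat breathers of finite amplitude. Define

$$g_M(\rho)=(\rho-M)\left(\rho-M-\frac{10+41\sigma^2}{35}\right).$$

Its coefficients have $L>0$, $C<0$ and $Q>0$: linear gain, cubic loss and saturating quintic gain.

**Theorem 1.** Fix $M\in(1/4,1)$ with $M\ne121/464,\,4/11$, and fix $\theta\in\{0,\pi\}$. There are periods $T_n\to\infty$ and polynomials $g_n\to g_M$ with the following property. For each $n$ and all sufficiently small $\varepsilon>0$, equation (1) with $S=0$ and some gain $g_n+O(\varepsilon)$ has a breather with period $T_n$ and shift $\theta$. Each breath approaches (4), up to symmetries, as $\varepsilon\to0$ and then $n\to\infty$.

The breather is stable if $\theta$ has the value below, and linearly unstable for the other value.

| Mean power | Stable shift | Limiting peak-to-background power |
|---|---|---|
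| $1/4<M<121/464$ | $\pi$ | 1 to 1.98 |
| $121/464<M<4/11$ | $0$ | 1.98 to 4.49 |
| $4/11<M<1$ | $\pi$ | 4.49 to 7.46 |

Each stable breather persists on an open set of $(L,C,Q,S)$.

*Proof.* We evaluate (7) in regime A. Put $\cosh y=s^{-1}\cosh\sigma t$, $z=\coth y$, $\kappa=z^2-1$ and $\chi=s\sinh y/d$. On $u_A$, direct substitution gives

$$r:=\rho-M=\chi^2-z\chi,\qquad q=\tfrac12\kappa\chi^2+\tfrac12\sigma^2r .$$

Laplace's integral for the Legendre polynomials gives $\langle\chi^j\rangle=P_{j-1}(z)$. Therefore

$$\langle r^2\rangle=\langle q\rangle=\tfrac12z\kappa,\qquad \langle r^3\rangle=\tfrac34z\kappa^2,\qquad \langle qr\rangle=\tfrac12z\kappa^2+\tfrac14\sigma^2z\kappa,$$

$$\langle qr^2\rangle=\tfrac1{16}z\kappa^2(13\kappa+4)+\tfrac38\sigma^2z\kappa^2 .$$

Substituting $\sinh\sigma t$ as the variable shows that $\int z\kappa^j\,dt$ equals $2\sigma$, $\frac43\sigma^3$ and $\frac{16}{15}\sigma^5$ for $j=1,2,3$. Now expand $g$ and $f$ about $M$. Equations (2) and (7) give

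$$\Gamma_1=2Mg(M)T+J+O(|E|T),\qquad \Gamma_2=m+O(|E|T),$$

where

$$J=2\sigma\,[g'(M)+(M+\sigma^2)Q],$$

$$m=-2\sigma\left[g(M)+\tfrac76\sigma^2g'(M)+\left(\tfrac13\sigma^2+\tfrac{41}{30}\sigma^4\right)Q\right].$$

On the basis $1,\ \rho-M$, the determinant of $b\mapsto\Gamma(b)$ is $-\frac{14}{3}M\sigma^3T(1+o(1))$. So hypothesis (i) holds. With $Q=1$ there is a unique balanced $g$, and it satisfies

$$2Mg(M)T=-J+o(1),\qquad g'(M)\to-\frac{10+41\sigma^2}{35}.$$

Thus $g\to g_M$, and (ii) holds. At $g=g_M$, using $d\sigma^2/dM=4$,

$$J=\frac{\sigma(11\sigma^2-5)}{70},$$

$$\partial_Mm=-2\sigma\left[\tfrac{17}3g'(M)+\tfrac43+\tfrac{199}{15}\sigma^2\right]=-\frac{4\sigma(116\sigma^2-5)}{35}.$$

By (7) and (8), the entries $\partial_M\Gamma_1$ and $\partial_E\Gamma_2$ are $O(T)$. The other two are

$$\partial_E\Gamma_1=\frac{J+o(1)}{\sigma ET},\qquad \partial_M\Gamma_2=\partial_Mm+o(1).$$

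Since $|E|T^3\to0$, their product dominates the determinant:

$$\det\Gamma'=\frac{2\sigma}{1225}\,\frac{(11\sigma^2-5)(116\sigma^2-5)+o(1)}{ET}. \tag{14}$$

The two factors equal $4(11M-4)$ and $464M-121$. Recall that $E>0$ means $\theta=\pi$ and $E<0$ means $\theta=0$. Choose $E_n\to0$ of the required sign, satisfying Lemma 1, and apply Lemma 2. ∎

The two switches have different causes. At $M=121/464$, the energy injected by a breath changes from increasing with the power to decreasing with it. At $M=4/11$, a breath changes from removing power to adding it. Each change reverses the feedback between the power and the waiting time for the next breath.

### B. Bright wave periodic breathing

In the first row of the table $s<1/2$, so (4) has no zeros. A single bright peak rises from the background, fades, and reappears half a ring away. This is the qualitative behavior reported in [1]. It also occurs when both nonlinear dissipative terms are losses.

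**Theorem 2.** Let $0<\nu\le1$. There are open sets of coefficients with $L>0$, $C<0$ and $Q<0$ for which (1) has a stable bright breather with shift $\pi$. The mean power $M$ can be taken arbitrarily close to $1/4$, and the ratio $QM/C$ of quintic to cubic loss arbitrarily close to $\nu$.

*Proof.* In regime B put $X=\sigma\xi$ and $\tau=\sigma t$. By (6), the limiting orbit satisfies $\xi_\tau^2=e+\xi^2-\xi^4$. With bars denoting averages over this orbit, let

$$A=\overline{\xi^2},\qquad V=\overline{\xi^4}-A^2,\qquad K(e)=2\overline{\xi_\tau^2}/V .$$

Below, $f$ and its derivatives are evaluated at $M$. Expanding (2) gives $\gamma_1=2f+\frac12f''X^2+O(\sigma^4)$.

The NLS field is tangent to $\Sigma$, so $dE$ vanishes on the $\omega$-complement of its tangent space. We may therefore compute $\gamma_2$ from the tangential part of $gu$. Its $M$-component is $\gamma_1$. Its $X$- and $Y$-components are $2f'X$ and $0$, with errors $O(\sigma^3+\sigma|g(M)|)$. Equation (6) then gives

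$$\gamma_2=-2X^2\gamma_1+2f'X(2X^3-\sigma^2X)+O(\sigma^5+\sigma^3|g(M)|).$$

Averaging, we obtain

$$a:=\Gamma_1/T=2f+\tfrac12f''\sigma^2A+O(\sigma^4),$$

$$h:=(\Gamma_2+2\sigma^2A\Gamma_1)/T=\sigma^4V(f'K-f'')+O(\sigma^5+\sigma^3|g(M)|).$$

The remainders are analytic in $(\sigma,e)$ and may be differentiated.

On the basis $1,\ \rho-M$, the determinant of $(a,h)$ is $\sigma^4V(K-8)/8+O(\sigma^5)$. Suppose $8<K<12$ and set $Q=-1$. Then (i) holds, and the balanced polynomial has

$$g(M)=O(\sigma^2),\qquad g'(M)\to-\frac2{K-8},\qquad \frac{QM}{C}\to\frac{K-8}{2(12-K)}.$$

It follows that $L>0$, $C<0$, $f'<0$ and $f''<0$. In particular (ii) holds.

At balance,

$$a_M=2f'+2f''A+o(1)<0,\qquad h_e=\sigma^4[Vf'K'(e)+o(1)],$$

while $a_e=O(\sigma^2)$ and $h_M=O(\sigma^3)$. Hence $\det\Gamma'>0$ whenever $K'(e)>0$.

As $e\to0$, the orbit tends to $\operatorname{sech}\tau$, and $K\to2(2/3)/(4/3)=1$. As $e\to\infty$, it tends after rescaling to the pure quartic oscillator, and

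$$K\to\frac4{1-3A_0^2}>\frac{32}3,\qquad A_0=\frac{\mathrm B(3/4,1/2)}{\mathrm B(1/4,1/2)}=0.4569\ldots,$$

where $\mathrm B$ is the beta function. Since $K$ is analytic, all but countably many values in $(8,32/3]$ are attained with $K'>0$. This interval corresponds to $0<\nu\le1$. Take $\sigma$ small, adjust $E$ slightly so that Lemma 1 holds, and apply Lemma 2. The power has no zeros, since $u$ is within $O(\sigma)$ of a uniform wave. ∎

### C. Dark wave periodic breathing

In [1], a dark wave is identified by a notch in the power together with a phase jump near $\pi$. Earlier dark waves under attractive nonlinearity relied on injected signals [13]. The attractors of Theorem 1 produce this signature with no injected signal or potential.

**Corollary.** If $M>1/3$, then for large $n$ and small $\varepsilon$ every breath of the breathers in Theorem 1 contains exactly two zeros of $u$. At each zero the phase jumps by exactly $\pi$ in $x$. In the stable cases this holds for all sufficiently nearby solutions, for all future breaths. For $M>4/11$ the pair of notches moves by half the ring from one breath to the next.

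*Proof.* The function (4) can vanish only at $t=0$, and only where $\cos x=(2s^2-1)/s$. There are two such points precisely when $s>1/2$, that is, when $M>1/3$. At each, $\partial_xu_A$ is real and nonzero, while $\partial_tu_A$ is imaginary and nonzero. These are nondegenerate zeros of the map $(x,t)\mapsto u$, so they persist under $C^1$-small perturbations. Closeness in $H^3$ gives such closeness, by (1). Away from these points $|u_A|$ is bounded below. A simple zero in $x$ changes the phase by $\pi$. ∎

## IV. Conclusions and Outlook

We have proved that periodic breathing, seen in [1] over finite records, is an attractor of the CQCGL and lasts for all time. It survives perturbations of the data and of all four gain and quintic coefficients. The shift is locked to exactly $0$ or $\pi$, and (14) decides which is stable near the Akhmediev breather. The same family supplies stable relocating notches with $\pi$ phase jumps under attractive nonlinearity. The sequence of shifted, unshifted and shifted breathing is a prediction that can be tested by varying the ring length and gain.

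The results have limits:

- They are perturbative. We give no numerical bound on $\varepsilon$, on the parameter neighborhoods or on the basins, and we have not fitted the data of [1].
- The dark notches flank a bright peak, so we do not claim that they reproduce the measured dark profile.
- In the last row of the table, the quintic gain exceeds the cubic loss at the peak. That row concerns the polynomial model itself and need not carry over to other saturation laws.
- Complex recurrence, spontaneous shifting and intermittency are not treated.

Rings with two unstable modes are the natural next case for the trace formula (12).
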